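\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ID}{\gamma^{\mathrm{ID}}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Rel}{Rel}

\title{Identifying codes in graphs with an excluded pivot-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identifying codes of $n$-vertex graphs can have logarithmic size, but in line graphs they have size $\Omega(\sqrt n)$. We show that the exponent $1/2$ holds far more generally: if any fixed bipartite graph is excluded as a pivot-minor, or any fixed graph as a vertex-minor, then every identifying code has size at least $n^{1/2-o(1)}$. The exponent is optimal and does not depend on the excluded graph. More precisely, in every class closed under pivot-minors, the largest number of vertices that can be identified by $k$ vertices is at most $k^{1+o(1)}$, or is $k^{2+o(1)}$, or equals $2^k-1$. The same trichotomy holds for neighbourhood complexity. Up to the $o(1)$ terms, this extends the growth rate theorem for binary matroids to all pivot-minor-closed classes of graphs.
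\end{abstract}

\section{Introduction}

A set $C$ of vertices of a graph $G$ is an \emph{identifying code} if the sets $N[v]\cap C$, for $v\in V(G)$, are nonempty and pairwise distinct. Such a set exists exactly when $G$ is \emph{twin-free}, meaning that no two vertices have the same closed neighbourhood. Its minimum size is denoted by $\ID(G)$. A twin-free graph of order $n$ satisfies $\ID(G)\ge\log_2(n+1)$, and this is tight~\cite{KCL}. Foucaud, Gravier, Naserasr, Parreau and Valicov found that line graphs behave very differently.

\begin{theorem}[\cite{FGNPV}]\label{thm:line}
A twin-free line graph $G$ of order $n\ge4$ satisfies $\ID(G)\ge\frac{3\sqrt2}{4}\sqrt n$. Moreover, $\ID(\mathcal L(K_m))=m-1$ for $m\ge6$.
\end{theorem}

They asked how much of the list of forbidden induced subgraphs of line graphs is needed for a bound of this kind. The order $\sqrt n$ was later found for interval graphs and permutation graphs as well~\cite{FMNPV}. Bousquet, Lagoutte, Li, Parreau and Thomass\'e~\cite{BLLPT} proved that in any hereditary class the lower bound is either logarithmic or polynomial. Their exponent is the inverse of the VC-dimension, and it can be arbitrarily small.

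We show that a single structural condition forces the exponent $1/2$. To \emph{pivot} an edge $uv$, sort the other vertices adjacent to $u$ or $v$ into three sets, according to whether they are adjacent to $u$ only, to $v$ only, or to both. Then complement all adjacencies between different sets, and exchange the names of $u$ and $v$. A \emph{pivot-minor} of $G$ is a graph obtained from $G$ by pivots and vertex deletions. Every pivot-minor is also a \emph{vertex-minor}, that is, it can be obtained by local complementations and vertex deletions. We refer to~\cite{KO} for a survey.

\begin{theorem}\label{thm:ID}
For every bipartite graph $H$ and every $\eps>0$ there is $c>0$ such that every twin-free graph $G$ of order $n$ with no pivot-minor isomorphic to $H$ satisfies
\[
\ID(G)\ge c\,n^{1/2-\eps}.
\]
The same holds if an arbitrary graph $H$ is excluded as a vertex-minor.
\end{theorem}

Line graphs exclude a bipartite pivot-minor (Proposition~\ref{prop:line}), so the exponent $1/2$ cannot be improved. Theorem~\ref{thm:ID} also covers circle graphs, hence permutation graphs. Excluding only non-bipartite pivot-minors is not enough: bipartite graphs are closed under pivoting, and they attain the logarithmic bound.

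Theorem~\ref{thm:ID} is part of a complete description of the possible exponents. For a class $\cC$, let $g_\cC(k)$ be the largest order of a graph of $\cC$ having an identifying code of size at most $k$. The \emph{trace} of a vertex $y$ on a set $A$ is $N(y)\cap A$. The \emph{neighbourhood complexity} $\pi_\cC(k)$ is the largest number of distinct traces on $A$ of vertices outside $A$, over all $G\in\cC$ and all $A\subseteq V(G)$ with $|A|\le k$.

\begin{theorem}\label{thm:main}
Let $\cC$ be a nonempty class closed under pivot-minors. Exactly one of the following holds as $k\to\infty$.
\begin{enumerate}
\item[(i)] Both $g_\cC(k)$ and $\pi_\cC(k)$ are at most $k^{1+o(1)}$.
\item[(ii)] Both $g_\cC(k)$ and $\pi_\cC(k)$ are $\Omega(k^2)$ and at most $k^{2+o(1)}$.
\item[(iii)] $\cC$ contains all bipartite graphs, $g_\cC(k)=2^k-1$ and $\pi_\cC(k)=2^k$.
\end{enumerate}
\end{theorem}

The closest earlier result is the growth rate theorem of Geelen, Kung and Whittle~\cite{GKW}. For binary matroids, it says that the largest size of a simple matroid of rank $k$ in a minor-closed class is linear, quadratic or exponential in $k$. Pivot-minors of bipartite graphs correspond to minors of binary matroids, so that theorem settles the case where $\cC$ consists of bipartite graphs, without $o(1)$ terms. In a general graph, the edges inside $A$ and the edges outside $A$ both affect how traces change under pivoting, and the matroid theorem does not apply. For graphs excluding a bipartite pivot-minor $H$, the only general bound we know of has an exponent depending on $H$, and comes from the VC-dimension. For those that also contain no $K_{s,s}$ subgraph, Campbell, Davies and Hickingbotham~\cite{CDH} bounded the average degree, using the announced structure theorem for binary matroids.

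Our main contribution is the upper bound $k^{2+o(1)}$, whose proof uses no structure theorem. The gap between (i) and (ii) is deduced from two recent theorems on monadically dependent classes~\cite{DMT,DMMPT}.

Section~\ref{sec:prel} collects the linear algebra of pivoting and proves an inequality for set systems of bounded VC-dimension. Section~\ref{sec:lower} proves the lower bound on identifying codes. Section~\ref{sec:upper} constructs small codes and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

We first relate the two functions in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:gpi}
If $\cC$ is hereditary, then $g_\cC(k)\le k+\pi_\cC(k)$ and $\pi_\cC(k)\le g_\cC(2k+1)$.
\end{lemma}

\begin{proof}
The vertices outside an identifying code have distinct traces on it, which gives the first inequality. For the second, let $T$ be a set of vertices outside $A$ with distinct traces on $A$, where $|A|\le k$. No two vertices of $T$ are twins in $G[A\cup T]$. Keep one vertex from each class of twins of this graph, choosing it in $T$ when possible. The resulting graph is twin-free, and consists of $T$ and at most $k$ other vertices. The representatives of $A$ separate the vertices of $T$. Adding at most $k$ vertices, each separating a pair not yet separated, we separate all pairs. One more vertex ensures domination.
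\end{proof}

We regard the vertices of $G$ as the unit vectors of $\F^{V(G)}$, and write $\ip uv$ for the alternating bilinear form given by the adjacency matrix. A vector $u$ \emph{sees} a vertex $y$ if $\ip uy=1$. It is \emph{orthogonal} to a set if it sees none of its vertices. In real-valued sums, $\ip uv$ is read as the integer $0$ or $1$.

A set $Y$ is \emph{nonsingular} if the adjacency matrix $P$ of $G[Y]$ is nonsingular over $\F$. In that case $G*Y$ is defined by the following change of adjacency matrix:
\[
\begin{pmatrix}P&Q\\Q^{\mathsf T}&R\end{pmatrix}\longmapsto
\begin{pmatrix}P^{-1}&P^{-1}Q\\Q^{\mathsf T}P^{-1}&R+Q^{\mathsf T}P^{-1}Q\end{pmatrix}.
\]
We use two standard facts (see~\cite{KO}). The pivot-minors of $G$ are the induced subgraphs of the graphs $G*Y$. A set $S$ is nonsingular in $G*Y$ if and only if $S\triangle Y$ is nonsingular in $G$.

The next lemma describes what happens to the traces on $F$ when a set $X$ is ``contracted''.

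\begin{lemma}\label{lem:contract}
Let $\cC$ be closed under pivot-minors, let $G\in\cC$, and let $X,F\subseteq V(G)$ be disjoint. Let $\delta$ be the dimension of the space of vectors of $\spn X$ that are orthogonal to $X\cup F$. For vertices $y,y'\notin X\cup F$, write $y\equiv y'$ if $y+y'+x$ is orthogonal to $X\cup F$ for some $x\in\spn X$. Then $\equiv$ has at most $\pi_\cC(|F|+\delta)$ classes.
\end{lemma}

\begin{proof}
Consider the adjacency matrix of $G[X\cup F]$. We can move $\delta$ vertices from $X$ to $F$ so that the rows indexed by $X$ become independent and keep the same span. This does not change $\equiv$, so we assume $\delta=0$. Extend $X$ to a set $Y\subseteq X\cup F$ indexing a basis of the row space. As the matrix is symmetric, $Y$ is nonsingular.

For $y\notin Y$, let $\xi(y)$ be the unique vector of $\spn Y$ such that $y+\xi(y)$ is orthogonal to $Y$. In $G*Y$, the vertex $y$ is adjacent to $v\in Y$ if and only if $v$ occurs in $\xi(y)$. It is adjacent to $v\notin Y$ if and only if $y+\xi(y)$ sees $v$. Suppose that $y,y'\notin X\cup F$ have the same trace on $F$ in $G*Y$. Then $x=\xi(y)+\xi(y')$ lies in $\spn X$, and $y+y'+x$ is orthogonal to $X\cup F$. Thus inequivalent vertices have distinct traces on $F$ in $G*Y$.
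\end{proof}

The following observation comes from Oum's description of the pivot-minors of line graphs~\cite{Oum}. We include the short argument.

\begin{proposition}\label{prop:line}
Some bipartite graph is not a pivot-minor of any line graph.
\end{proposition}

\begin{proof}
The adjacency matrix of $\mathcal L(H)$ is the Gram matrix over $\F$ of the edges of $H$. Hence a set $S$ of edges is nonsingular exactly when every component of $(V(H),S)$ is a tree of odd order. It follows that $(\mathcal L(H)*Y)[Z]$ is determined by three things: the set $Y\cap Z$, the distribution of the ends of the edges of $Z$ among the components of $(V(H),Y\setminus Z)$, and the parities of the components containing these ends. So line graphs have $2^{O(N\log N)}$ labelled pivot-minors of order $N$. There are at least $2^{\lfloor N^2/4\rfloor}$ labelled bipartite graphs of that order.
\end{proof}

A set $T\subseteq\F^A$ has \emph{VC-dimension} at most $d$ if its projection on any $d+1$ coordinates is not onto. By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, its projection on any $j$ coordinates then has at most $(j+1)^d$ elements. Also, the coordinates, regarded as subsets of $T$, form a set system of VC-dimension less than $2^{d+1}$~\cite{Assouad}.

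\begin{lemma}\label{lem:VC}
Let $\cC$ be closed under pivot-minors, and suppose that some bipartite graph is not in $\cC$. There is $d\ge1$ such that, for all $G\in\cC$ and $A\subseteq V(G)$, the traces on $A$ of the vertices outside $A$ have VC-dimension at most $d$.
\end{lemma}

\begin{proof}
A hereditary class of unbounded VC-dimension contains all bipartite graphs, all split graphs or all co-bipartite graphs~\cite{BLLPT}. We show that in the last two cases $\cC$ would contain every graph $H$.

Choose a set $K$ of even size and subsets $S_v\subseteq K$ of even size, for $v\in V(H)$, such that $|S_u\cap S_v|$ is odd exactly when $uv\in E(H)$. For this, take one element for each edge of $H$, and private elements to fix the parities. Make $K$ a clique and $V(H)$ a stable set, and join each $v$ to $S_v$. The adjacency matrix of $K$ is its own inverse, so in $G*K$ the set $V(H)$ induces $H$. If we make $V(H)$ a clique instead, we obtain the complement of $H$.
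\end{proof}

We end this section by showing that sets of bounded VC-dimension have few additive coincidences. The first step is a packing argument of the kind used in~\cite{CW}.

\begin{lemma}\label{lem:form}
For each $d\ge1$ there are $\eta>0$ and $m_0$ with the following property. If $T\subseteq\F^A$ has VC-dimension at most $d$ and size $m>m_0$, then some linear form takes the value $1$ on at least one and at most $m^{1-\eta}$ elements of $T$.
\end{lemma}

\begin{proof}
Take a minimal set of coordinates that separates the elements of $T$. Its size $j$ is at least $m^{1/d}-1$, and its members are distinct as functions on $T$. Put $d^*=2^{d+1}$ and $q=\lfloor j^{1/d^*}\rfloor-2$. Suppose that every two of these coordinates differ on more than a fraction $2\ln j/q$ of $T$. Then, with positive probability, $q$ random elements of $T$ separate all $j$ coordinates. This is impossible since $(q+1)^{d^*}<j$. So the sum of some two of the coordinates is a suitable form, with $\eta=1/(3dd^*)$.
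\end{proof}

Below, $*$ denotes convolution on $\F^A$, and $\|f\|_2^2=\sum_y f(y)^2$.

\begin{proposition}\label{prop:fourier}
Let $T\subseteq\F^A$ have VC-dimension at most $d$ and size $n\ge16$. There is $\tau=O_d(\log\log n)$ such that, for all $p\ge2$, all real functions $f_1,\dots,f_p$ supported on $T$ and all $z\in\F^A$,
\[
(f_1*\dots*f_p)(z)\le p^{\,p\tau/2}\prod_{i=1}^p\|f_i\|_2 .
\]
\end{proposition}

\begin{proof}
We adapt the usual inductive proof of Bonami's hypercontractive inequality. For $m\le m_0$, put $\tau(m)=m-1$. For $m>m_0$, let $\tau(m)$ be $m_0$ plus the number of iterations of $x\mapsto x^{1-\eta}$ needed to bring $m$ down to at most $m_0$. This function is nondecreasing and $O_d(\log\log m)$.

Let $\hat f(\xi)=\sum_y f(y)(-1)^{\xi\cdot y}$, and take norms of $\hat f$ with respect to the uniform probability on $\xi$. We claim that
\[
\|\hat f\|_p^2\le(p-1)^{\tau(m)}\|f\|_2^2
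\]
whenever $f$ is supported on an $m$-element subset of $T$. This is clear for $m=1$. For $m\ge2$, split the subset by a linear form into nonempty parts $T_0,T_1$ with $\tau(|T_1|)\le\tau(m)-1$. Lemma~\ref{lem:form} provides the form if $m>m_0$, and otherwise any nonconstant coordinate will do. Write $f=f_0+f_1$ accordingly. Translating $\xi$ by the form fixes $\hat f_0$ and negates $\hat f_1$. The two-point inequality (see~\cite[Chapter 9]{OD}) states that
\[
\tfrac12\big(|\alpha+\beta|^p+|\alpha-\beta|^p\big)\le\big(\alpha^2+(p-1)\beta^2\big)^{p/2}.
\]
With the triangle inequality in $L^{p/2}$, it gives $\|\hat f\|_p^2\le\|\hat f_0\|_p^2+(p-1)\|\hat f_1\|_p^2$. The claim follows by induction. Finally, Fourier inversion and H\"older's inequality give $(f_1*\dots*f_p)(z)\le\prod_i\|\hat f_i\|_p$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section is devoted to the following theorem.

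\begin{theorem}\label{thm:quad}
Let $\cC$ be closed under pivot-minors, and suppose that some bipartite graph is not in $\cC$. For every $0<\eps<1$ there is $C$ such that $\pi_\cC(k)<Ck^{2+\eps}$ for all $k\ge1$.
\end{theorem}

Theorem~\ref{thm:ID} follows at once by Lemma~\ref{lem:gpi}. For its last sentence, note that every graph is a vertex-minor of its $1$-subdivision, which is bipartite.

As in the matroid case~\cite{GKW}, we take a smallest counterexample and remove one element of $A$ while losing few traces. A vertex $a\in A$ can be deleted or contracted, and either operation merges some pairs of traces. To separate these pairs we add a few random vertices to $A$, and then we contract the added vertices. By Proposition~\ref{prop:fourier}, sums of two or more added vertices merge very few pairs. A single added vertex may merge many, and these pairs have to be separated by the other added vertices. Most of the proof consists in finding a distribution for which this happens.

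\subsection*{The setting}

Let $d$ be given by Lemma~\ref{lem:VC}. Suppose that the theorem fails for $\eps$. For a large $C$, let $k\ge1$ be least with $\pi_\cC(k)\ge Ck^{2+\eps}$. Since $\pi_\cC(k)\le2^k$, we have $k\to\infty$ as $C\to\infty$. Choose $G\in\cC$, a set $A$ of $k$ vertices, and a set $T$ of $n=\lceil Ck^{2+\eps}\rceil$ vertices outside $A$ with distinct traces on $A$. Put
\[
\lambda=n/k,\qquad \kappa=k^{\eps/10},\qquad \theta=\lambda/\kappa,\qquad \ell=\lceil\ln k\rceil .
\]
Then $k^2\kappa^{10}\le n\le(k+1)^d$, and by minimality
\begin{equation}\label{eq:min}
\pi_\cC(k-1)<C(k-1)^{2+\eps}\le n-\lambda .
\end{equation}
The exponents of $\ell$ used below are positive integers that do not depend on $k$. All inequalities are asserted for $k$ large in terms of $d$, $\eps$ and these exponents. In particular, $\kappa$ exceeds every power of $\ell$ that occurs.

For a vector $u$, let $\tr(u)=(\ip uv)_{v\in A}\in\F^A$. We identify $T$ with its set of traces when applying Proposition~\ref{prop:fourier}, where $\tau=O(\log\log k)$.

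Fix $a\in A$ and let $F=A\setminus\{a\}$. The two ways of removing $a$ are indexed by a \emph{type} $\sigma\in\{1,2\}$. We put $X_1=\emptyset$ and $X_2=\{a\}$. We let $z_1\in\F^A$ be the unit vector of $a$, and $z_2=\tr(a)$. The type stays fixed until Proposition~\ref{prop:measure}.

A \emph{relation} is a vector $w=\bar w+x$ orthogonal to $X_\sigma\cup F$, where $x\in\spn X_\sigma$ and $\bar w$ is a sum of at most three distinct vertices of $T$. We call these the \emph{vertices of $w$}. Note that $\tr(\bar w)\in\{0,z_\sigma\}$. Since relations are orthogonal to $X_\sigma$, any two of them satisfy
\begin{equation}\label{eq:sym}
\ip w{\bar w'}=\ip w{w'}=\ip{w'}{\bar w}.
\end{equation}
For $b\in T$, let $\Rel(b)$ be the set of relations with three vertices, one of which is $b$. Given a second vertex, there are at most two such relations, so $|\Rel(b)|\le 2n$.

We use the following terminology.
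\begin{itemize}
\item A \emph{measure} is a function $\nu\colon T\to[0,1/\theta]$ of total mass at most $1$. It has \emph{level} $j$ if all its values are at most $\kappa^{-j}/\theta$; so every measure has level $0$. For a relation $w$, we write $\nu[w]$ for the mass of the vertices seen by $w$.
\item A \emph{family} is a nonnegative function $\Omega$ on relations, of total mass at most $1$. We write $\Omega\cdot\nu=\sum_w\Omega(w)\nu[w]$.
\item A \emph{rooted family over $\nu$} is a nonnegative function $\Omega(b,w)$, defined for $b\in T$ and $w\in\Rel(b)$, such that $\sum_w\Omega(b,w)\le\nu(b)$ and $\Omega(b,w)\le\nu(b)/\theta$. We call $b$ the \emph{root}. Summing over the roots gives a family, also denoted by $\Omega$.
\item A measure $\varphi$ is \emph{$r$-safe} if every $b$ with $\varphi(b)>0$ has at most $\theta$ relations $w\in\Rel(b)$ with $\varphi[w]<\ell^{-r}$.
\item A family $\Omega$ is \emph{$r$-quiet} if $\Omega\cdot\varphi\le\ell^{-r}$ for every $r$-safe measure $\varphi$.
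\end{itemize}
The zero measure is $r$-safe. An $r$-quiet family remains so if we decrease $r$ or decrease its values.

Put $J=\lceil10/\eps\rceil+2$. A measure of level $J$ has mass at most $n\kappa^{-J}/\theta\le1/\kappa$. The next lemma says that the other vertices of a rooted family are more widely spread than its roots. This is where the assumption $n\ge k^{2+\eps}$ bounds the depth of our inductions.

\begin{lemma}\label{lem:child}
Let $\Omega$ be a rooted family over a measure $\nu$ of level $j$. There is a measure $\nu^+$ of level $j+1$ such that, for every family $\Omega_0$,
\[
\sum\Omega_0(w_0)\,\Omega(b,w)\le2\,\Omega_0\cdot\nu^++2/\kappa,
\]
where the sum is over the triples $(w_0,b,w)$ such that $w_0$ sees a vertex of $w$ other than $b$.
\end{lemma}

\begin{proof}
Let $\omega(v)$ be half the total weight of the pairs $(b,w)$ such that $v$ is a vertex of $w$ other than $b$. The mass of $\omega$ is at most $1$. Hence the set $S=\{v:\omega(v)>\kappa^{-j-1}/\theta\}$ has size at most $\kappa^{j+1}\theta$. Since $\|\nu\|_2^2\le\kappa^{-j}/\theta$, Proposition~\ref{prop:fourier} gives
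\[
\omega(S)\le\frac1\theta\max_z(\nu*1_S*1_T)(z)\le k^{o(1)}\frac{\sqrt{\kappa n}}{\theta}
=k^{o(1)}\frac{\kappa^{3/2}k}{\sqrt n}\le\frac1\kappa .
\]
Take for $\nu^+$ the restriction of $\omega$ to $T\setminus S$.
\end{proof}

\subsection*{Safe measures and quiet families}

We begin with a duality statement. Replacing a mixed strategy by a small sample is a standard device~\cite{Alt}.

\begin{lemma}\label{lem:dual}
Let $\cP$ be a nonempty compact convex set of families with no $q$-quiet member. Then some $(3q+2)$-safe measure $\varphi$ satisfies $\Omega\cdot\varphi\ge\ell^{-q}/2$ for all $\Omega\in\cP$.
\end{lemma}

\begin{proof}
The $q$-safe measures form a compact set. By the minimax theorem, some convex combination $\psi$ of them satisfies $\Omega\cdot\psi\ge\ell^{-q}$ for all $\Omega\in\cP$. Let $\varphi$ be the average of $\ell^{2q+2}$ independent samples from this combination. By Hoeffding's inequality, a given relation $w$ has $\varphi[w]<\psi[w]-\ell^{-q}/2$ with probability at most $e^{-\ell^2/2}$. There are only $e^{O(\ell)}$ relations, so for some outcome this happens for none of them. Finally, an average of $\ell^{2q+2}$ measures that are $q$-safe is $(3q+2)$-safe.
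\end{proof}

\begin{corollary}\label{cor:cert}
Let $\nu$ be a measure, let $p,q\ge1$, and let $\Rel'(b)\subseteq\Rel(b)$ for each $b$. One of the following holds.
\begin{enumerate}
\item[(a)] There is a $q$-quiet rooted family over $\nu$, of mass $\ell^{-p}$, carried by the pairs $(b,w)$ with $w\in\Rel'(b)$.
\item[(b)] There is a $(3q+2)$-safe measure $\varphi$ such that, outside a set of $\nu$-mass less than $\ell^{-p}$, every vertex $b$ has at most $\theta$ relations $w\in\Rel'(b)$ with $\varphi[w]<\ell^{-q}/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cP$ consist of the rooted families over $\nu$ of mass $\ell^{-p}$ that are carried by these pairs. If (a) fails, take $\varphi$ from Lemma~\ref{lem:dual}, or $\varphi=0$ if $\cP$ is empty. Suppose that the vertices violating (b) have mass at least $\ell^{-p}$. Spread the mass of each of them uniformly over its offending relations, and scale down. This gives a member $\Omega$ of $\cP$ with $\Omega\cdot\varphi<\ell^{-q}/2$, a contradiction.
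\end{proof}

\begin{lemma}\label{lem:step}
Let $q\ge p\ge1$. Let $\Omega$ be a $(3q+3)$-quiet family and $\nu$ a measure with $\Omega\cdot\nu>\ell^{-p}$. Then there is a $q$-quiet rooted family $\Omega'$ over $\nu$ such that
\[
\sum\Omega(w)\,\Omega'(b',w')\ip w{b'}\ge\ell^{-2p-1}/2 .
\]
\end{lemma}

\begin{proof}
Restrict $\nu$ to the vertices $b'$ with $\sum_w\Omega(w)\ip w{b'}\ge\ell^{-p}/2$. The resulting measure has mass at least $\ell^{-p}/2$. Apply Corollary~\ref{cor:cert} to it, with $p+1$ in place of $p$ and $\Rel'=\Rel$. In case (a) we are done. In case (b), discard the exceptional vertices, leaving a measure $\chi$ of mass at least $\ell^{-p}/4$. Then $(\chi+\varphi)/2$ is $(3q+3)$-safe, and its product with $\Omega$ is at least $\ell^{-2p}/16$. This is impossible, as $\Omega$ is $(3q+3)$-quiet.
\end{proof}

By definition, a quiet family sees little of any safe measure. We now show that the quiet families we need see little of \emph{any} measure. The reason is the symmetry~\eqref{eq:sym}: if the relations of $b$ see $b'$, then those of $b'$ see $b$, so that each vertex protects the other.

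\begin{lemma}\label{lem:rooted}
For all $i,j\ge0$ and $p\ge1$ there is $q$ with the following property. If $\Omega$ is a $q$-quiet rooted family over a measure of level $i$, and $\nu'$ is a measure of level $j$, then $\Omega\cdot\nu'\le\ell^{-p}$.
\end{lemma}

\begin{proof}
If $i\ge J$ or $j\ge J$, then $\Omega\cdot\nu'\le1/\kappa$. For $i,j<J$ we use downward induction on $i+j$, for all $p$ at once. Put $P=4p+6$. Choose $q_1\ge P$ that works for both triples $(i,j+1,P+1)$ and $(j,i+1,P+1)$.

We first observe that any two $q_1$-quiet rooted families $\Omega_1,\Omega_2$, over measures of levels $i$ and $j$ respectively, satisfy
\begin{equation}\label{eq:star}
\sum\Omega_1(b,w)\,\Omega_2(b',w')\,\big|\ip w{b'}-\ip{w'}b\big|\le\ell^{-P}.
\end{equation}
Indeed, suppose $\ip w{b'}\ne\ip{w'}b$. By~\eqref{eq:sym}, one of $w,w'$ sees a vertex of the other that is not the root. By Lemma~\ref{lem:child} and the choice of $q_1$, the total weight of such terms is at most $4\ell^{-P-1}+4/\kappa$.

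Let $q=3q_1+3$, and suppose that $\Omega\cdot\nu'>\ell^{-p}$. Lemma~\ref{lem:step} gives a $q_1$-quiet rooted family $\Omega'$ over $\nu'$. Let $\alpha(b)=\sum_w\Omega(b,w)$ and $\alpha'(b')=\sum_{w'}\Omega'(b',w')$. On the supports of $\alpha$ and $\alpha'$, define
\[
h(b,b')=\sum_w\frac{\Omega(b,w)}{\alpha(b)}\ip w{b'},\qquad
h'(b,b')=\sum_{w'}\frac{\Omega'(b',w')}{\alpha'(b')}\ip{w'}b,\qquad
f=\min(h,h').
\]
Put $\beta=\ell^{-2p-2}$ and $\beta'=\ell^{-2p-3}$. By Lemma~\ref{lem:step} and~\eqref{eq:star},
\[
\sum_{b,b'}\alpha(b)\alpha'(b')f(b,b')\ge\ell^{-2p-1}/2-\ell^{-P}\ge4\beta .
\]
View this sum as a weighted bipartite graph between two copies of $T$. Repeatedly remove a vertex $b$ with $\sum_{b'}\alpha'(b')f(b,b')<\beta$, or a vertex $b'$ with $\sum_b\alpha(b)f(b,b')<\beta$, the sums being over the remaining vertices. This removes at most $2\beta$ from the total. Let $\psi$ and $\psi'$ be the restrictions of $\alpha$ and $\alpha'$ to the remaining sets $S$ and $S'$. Then $\Omega\cdot\psi'\ge2\beta$, and
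\begin{equation}\label{eq:core}
\sum_{b'}\psi'(b')h'(b,b')\ge\beta\quad(b\in S),\qquad
\sum_b\psi(b)h(b,b')\ge\beta\quad(b'\in S').
\end{equation}

Apply Corollary~\ref{cor:cert} to $\psi$, with parameters $2p+3$ and $q_1$, and with
\[
\Rel'(b)=\{w\in\Rel(b):\psi'[w]<\beta/2\}.
\]
Suppose that (a) holds, with a family $\Omega_1$ of mass $\beta'$. Let $\Omega_2$ be the restriction of $\Omega'$ to the roots in $S'$. By the definition of $\Rel'$ and by~\eqref{eq:core},
\[
\sum\Omega_1(b,w)\Omega_2(b',w')\ip w{b'}\le\beta\beta'/2
\qquad\text{and}\qquad
\sum\Omega_1(b,w)\Omega_2(b',w')\ip{w'}b\ge\beta\beta'.
\]
As $\beta\beta'/2>\ell^{-P}$, this contradicts~\eqref{eq:star}. So (b) holds, with a measure $\varphi$. Let $\chi$ be obtained from $\psi$ by discarding the exceptional vertices, whose mass is less than $\beta'$. Exchanging the two sides, and using $\Omega$ in place of $\Omega'$, we obtain $\varphi'$ and $\chi'$ from $\psi'$ in the same way.

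We claim that $\zeta=(\chi+\chi'+\varphi+\varphi')/4$ is $q$-safe. The vertices in the supports of $\varphi$ and $\varphi'$ satisfy the condition, since these measures are $(q-1)$-safe. Let $\chi(b)>0$. A relation $w\in\Rel(b)\setminus\Rel'(b)$ has $\chi'[w]\ge\beta/2-\beta'\ge\beta/4$. All but at most $\theta$ relations $w\in\Rel'(b)$ have $\varphi[w]\ge\ell^{-q_1}/2$. In both cases $\zeta[w]\ge\ell^{-q}$. The vertices in the support of $\chi'$ are treated symmetrically, which proves the claim.

However, $\Omega\cdot\zeta\ge(2\beta-\beta')/4>\ell^{-q}$. This contradicts the assumption that $\Omega$ is $q$-quiet.
\end{proof}

A family $\rho$ is \emph{spread} if it is carried by relations with at most two vertices and the function
\[
\nu_\rho(y)=\tfrac12\sum\{\rho(w):y\text{ is a vertex of }w\}
\]
is a measure.

\begin{lemma}\label{lem:spread}
For all $j\ge0$ and $p\ge1$ there is $q$ such that $\rho\cdot\nu\le\ell^{-p}$ for every $q$-quiet spread family $\rho$ and every measure $\nu$ of level $j$.
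\end{lemma}

\begin{proof}
This is clear for $j\ge J$, and we use downward induction on $j$. Choose $q_1\ge p$ that works in the present lemma for $(j+1,2p+2)$, and in Lemma~\ref{lem:rooted} for $(j,0,2p+2)$. Let $q=3q_1+3$, and suppose that $\rho\cdot\nu>\ell^{-p}$. Lemma~\ref{lem:step} gives a $q_1$-quiet rooted family $\Omega'$ over $\nu$ with
\[
\sum\rho(w)\,\Omega'(b',w')\ip w{b'}\ge\ell^{-2p-1}/2 .
\]
If $w$ sees $b'$, then by~\eqref{eq:sym} either $w$ sees another vertex of $w'$, or $w'$ sees a vertex of $w$. The terms of the first kind weigh at most $2\ell^{-2p-2}+2/\kappa$, by Lemma~\ref{lem:child} and induction. Those of the second kind weigh at most $2\,\Omega'\cdot\nu_\rho\le2\ell^{-2p-2}$, by Lemma~\ref{lem:rooted}. This is a contradiction.
\end{proof}

\subsection*{Removing a vertex}

A \emph{link} is a relation with exactly two vertices. The links of type $1$ are the vectors $y+y'$ with $\tr(y+y')=z_1$, and they all see $a$. The links of type $2$ are the vectors $y+y'+a$ with $y\neq y'$ and $\tr(y+y')=z_2$. Distinct links of the same type have no common vertex. If $\tr(a)=0$, then there are no links of type $2$, and $a$ itself is a relation of type $2$.

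\begin{proposition}\label{prop:measure}
For some $r$ depending only on $\eps$, there are a type $\sigma$ and a measure $\varphi$, $r$-safe for that type, such that:
\begin{enumerate}
\item[(1)] fewer than $\lambda/3$ links $w$ of type $\sigma$ have $\varphi[w]<\ell^{-r}$;
\item[(2)] if $\sigma=2$ and $\tr(a)=0$, then $\varphi[a]\ge\ell^{-r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be given by Lemma~\ref{lem:spread} for $j=0$ and $p=1$, and let $r=3q+2$. If there are fewer than $\lambda/3$ links of type $1$, take $\sigma=1$ and $\varphi=0$. Otherwise $a$ has at least $\lambda/3\ge\theta$ neighbours in $T$, so the uniform distribution $\nu$ on them is a measure.

Suppose that $\tr(a)=0$, and take $\sigma=2$. The family $\rho$ giving weight $1$ to the relation $a$ is spread, and $\rho\cdot\nu=1$. By Lemma~\ref{lem:spread} it is not $q$-quiet, which gives the required $\varphi$.

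Now let $\tr(a)\ne0$. Let $\cP_\sigma$ be the set of probability distributions on links of type $\sigma$ with all weights at most $3/\lambda$. These are spread families. If some $\cP_\sigma$ is empty, take that type and $\varphi=0$. If some nonempty $\cP_\sigma$ has no $q$-quiet member, take $\varphi$ from Lemma~\ref{lem:dual}. It satisfies (1), since otherwise the uniform distribution on the offending links would belong to $\cP_\sigma$.

It remains to exclude the existence of $\rho_1\in\cP_1$ and $\rho_2\in\cP_2$, each $q$-quiet for its own type. Let $w_1=\bar w_1$ and $w_2=\bar w_2+a$ be links of types $1$ and $2$. Since $w_1$ sees $a$,
\[
\ip{w_1}{\bar w_2}+1=\ip{w_1}{w_2}=\ip{w_2}{\bar w_1}.
\]
So one of the two links sees a vertex of the other. Averaging and applying Lemma~\ref{lem:spread} to each type, we obtain
\[
1\le2\,\rho_1\cdot\nu_{\rho_2}+2\,\rho_2\cdot\nu_{\rho_1}\le4/\ell,
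\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Take $\sigma$, $r$ and $\varphi$ from Proposition~\ref{prop:measure}, and let $t=\ell^{r+2}$. Draw $b_1,\dots,b_t$ independently. Each equals $y$ with probability $\varphi(y)$, and is void with the remaining probability. Let $B$ be the set of vertices drawn. Each of the following holds with probability $1-o(1)$.

\smallskip
\emph{(a) Let $w$ be a link, a member of $\Rel(b)$ for some $b\in B$, or the relation $a$. If $\varphi[w]\ge\ell^{-r}$, then $w$ sees a vertex of $B$.}

For $w\in\Rel(b_i)$, condition on $b_i$ and use the other $t-1$ samples. The probability of failure is at most $(n+1+2nt)(1-\ell^{-r})^{t-1}=o(1)$.

\smallskip
\emph{(b) No $\tr(b_i)$ lies in the span of $z_\sigma$ and the traces of the earlier samples.}

A subspace of dimension at most $t$ projects injectively on some $t$ coordinates. It therefore contains at most $(t+1)^d$ traces of $T$. The probability of failure is at most $t(t+1)^d/\theta=o(1)$.

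\smallskip
\emph{(c) At most $\lambda/3$ pairs $y,y'\in T$ satisfy $\tr\big(y+y'+\sum_{b\in I}b\big)\in\{0,z_\sigma\}$ for some $I\subseteq B$ with $|I|\ge2$.}

Put $K=(t+2)^{\tau/2}=k^{o(1)}$. Apply Proposition~\ref{prop:fourier} to $i$ copies of $\varphi$ and two copies of $1_T$. A fixed set of $i$ samples contributes at most $2K^{i+2}\theta^{-i/2}n$ pairs in expectation. The expected total is thus at most
\[
2nK^2\sum_{i\ge2}\Big(\frac{tK}{\sqrt\theta}\Big)^i\le\frac{4nt^2K^4}{\theta}=k^{1+o(1)}\kappa=o(\lambda),
\]
since $\lambda\ge k\kappa^{10}$. Markov's inequality gives (c).

\smallskip
Fix an outcome satisfying (a), (b) and (c). We apply Lemma~\ref{lem:contract} to $X=X_\sigma\cup B$ and $F$.

We first check that $\delta=0$. By (b), a nonzero vector of $\spn X$ orthogonal to $X\cup F$ involves no vertex of $B$. So it equals $a$, and then $\sigma=2$ and $\tr(a)=0$. But in that case $a$ sees a vertex of $B$, by (2) and (a).

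Next let $y\equiv y'$ be distinct vertices of $T\setminus B$. There are $I\subseteq B$ and $x\in\spn X_\sigma$ such that $w=y+y'+\sum_{b\in I}b+x$ is orthogonal to $X_\sigma\cup F\cup B$.
\begin{itemize}
\item If $I=\emptyset$, then $w$ is a link, and $\varphi[w]<\ell^{-r}$ by (a). By (1), this accounts for fewer than $\lambda/3$ pairs.
\item If $I=\{b\}$, then $w\in\Rel(b)$, and $\varphi[w]<\ell^{-r}$ by (a). As $\varphi$ is $r$-safe, this accounts for at most $t\theta$ pairs.
\item If $|I|\ge2$, then (c) applies, and this accounts for at most $\lambda/3$ pairs.
\end{itemize}
Hence $\equiv$ has at least $n-t-2\lambda/3-t\theta>n-\lambda$ classes. By Lemma~\ref{lem:contract}, $\pi_\cC(k-1)>n-\lambda$, contradicting~\eqref{eq:min}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now show that a pivot-minor-closed class which is not in case (i) of Theorem~\ref{thm:main} contains graphs with identifying codes of size $O(\sqrt n)$. We need some definitions from~\cite{DMT}.

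For $r\ge1$, the \emph{star $r$-crossing} of order $N$ has vertices $a_1,\dots,a_N$ and $b_1,\dots,b_N$, together with disjoint paths $v_{i,j,1}\dots v_{i,j,r}$ for $1\le i,j\le N$. We say that such a path lies in row $i$ and column $j$. Its start $v_{i,j,1}$ is adjacent to $a_i$, and its end $v_{i,j,r}$ is adjacent to $b_j$. There are two variants.
\begin{itemize}
\item In the \emph{clique $r$-crossing}, the starts in each row form a clique, and so do the ends in each column.
\item In the \emph{half-graph $r$-crossing}, $a_i$ is adjacent to the starts in all rows $i'\ge i$, and $b_j$ to the ends in all columns $j'\ge j$.
\end{itemize}
The \emph{layers} are the set of the $a_i$, the set of the $b_j$, and the $r$ sets obtained by fixing the third index. A \emph{flipped} crossing is obtained by complementing the adjacency between some pairs of layers, possibly equal. The \emph{comparability grid} of order $N$ is the comparability graph of the product order on $\{1,\dots,N\}^2$.

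Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT} characterised the monadically dependent classes by excluding these graphs. Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk~\cite{DMMPT} proved that such classes have almost linear neighbourhood complexity. Together, their results give the following.

\begin{theorem}[\cite{DMT,DMMPT}]\label{thm:dep}
Let $\cC$ be hereditary. Either $\pi_\cC(k)\le k^{1+o(1)}$, or there is $r\ge1$ such that, for every $N$, the class $\cC$ contains the comparability grid of order $N$ or a flipped star, clique or half-graph $r$-crossing of order $N$.
\end{theorem}

\begin{proposition}\label{prop:cross}
Let $\cC$ be closed under pivot-minors and let $m\ge2$ be even. If $\cC$ contains a comparability grid or a flipped $r$-crossing of order $m^2+1$, then $\pi_\cC(3m+r+2)\ge\binom m2$.
\end{proposition}

\begin{proof}
In a comparability grid, the vertices $(i,j)$ with $2\le i,j\le m+1$ have distinct traces on the $2m$ vertices $(i,1)$ and $(1,j)$ with $2\le i,j\le m+1$. So let $G$ be a flipped crossing.

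We use Lemma~\ref{lem:contract}. A \emph{test} is a vector of $\spn(X\cup F)$ orthogonal to $X$. Two vertices are inequivalent as soon as some test sees exactly one of them.

On the path vertices, the adjacency matrix of $G$ is the sum over $\F$ of the following terms:
\begin{itemize}
\item on each path, a copy of one symmetric tridiagonal $r\times r$ matrix $M$, whose entries next to the diagonal are all $1$;
\item all-one blocks for the complemented pairs of layers;
\item in the clique case, an all-one \emph{row block} on the starts of each row, and an all-one \emph{column block} on the ends of each column.
\end{itemize}
The diagonal of $M$ is chosen to cancel the diagonal entries of the blocks. The complementations have no effect on products with an \emph{even} vector, by which we mean one with an even number of vertices in each layer.

For $i\le m$, put $\hat a_i=a_i+a_{i+1}$ in the half-graph case, and $\hat a_i=a_i+a_{m+1}$ otherwise. Among the path vertices in the first $m$ rows, $\hat a_i$ sees exactly the starts in row $i$. It sees no $b_j$. Define $\hat b_j$ similarly. Let $M'$ be obtained from $M$ by deleting the first row and column.

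\smallskip
\emph{Case 1: $r=1$, or $M'$ is nonsingular.} Let $X=\{v_{i,j,h}:i,j\le m,\ h\ge2\}$ and $F=\{a_i,b_i:i\le m+1\}$. The matrix of $G[X]$ differs from a direct sum of copies of $M'$ by a matrix of rank at most $m+r$. Hence $\delta\le m+r$.

Each $\hat a_i$ is a test, and it determines whether a start lies in row $i$. If $r=1$, then $\hat b_j$ does the same for column $j$. If $r\ge2$, let $(u_2,\dots,u_r)$ be the last column of $M'^{-1}$. We have $u_2=1$, as otherwise the tridiagonal equations would force all $u_h$ to vanish. Consider
\[
\hat b_j+\sum_{i\le m}\sum_{h\ge2}u_hv_{i,j,h}.
\]
Since $m$ is even, this vector is even and the column blocks contribute nothing to its products. So it is a test. Among the starts $v_{i',j',1}$ with $i',j'\le m$, it sees exactly those in column $j$. These $m^2$ starts are therefore pairwise inequivalent, and $\pi_\cC(3m+r+2)\ge m^2$.

\smallskip
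\emph{Case 2: $r\ge2$ and $M'$ is singular.} By their three-term recurrence, two consecutive trailing principal minors of $M$ cannot both vanish. Hence $M$ is nonsingular, and the corner entry $(M^{-1})_{r,1}$ equals $1$.

Enumerate the pairs of rows in $\{1,\dots,m\}$, and assign columns $2e-1$ and $2e$ to the $e$-th pair. Let $X$ contain, for each $e$, the vertices of the four paths lying in these two rows and two columns. Let $F=\{a_1,\dots,a_{m+1}\}$.

Let $L$ be the matrix on the two chosen paths of one column, given by the two copies of $M$ and the column block if there is one. The column block contributes equally to both paths. Thus
\[
L(u,u')=(c,c')\quad\text{implies}\quad M(u+u')=c+c'.
\]
If $c=c'=0$, then $u=u'$, so the column block contributes nothing, and $u=0$. Hence $L$ is nonsingular, and again $\delta\le m+r$. If $(c,c')$ is the unit vector at the start of one of the paths, then the solution $(u,u')$ contains exactly one of the two ends, because $(M^{-1})_{r,1}=1$.

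For $i\le m$, add to $\hat a_i$ this solution, for the start in row $i$, in every column assigned to a pair containing $i$. Each solution is used in two columns. So the resulting vector is even, and the row blocks contribute nothing to its products. It is therefore a test. It sees $b_{2e}$ exactly when $i$ belongs to the $e$-th pair; in the half-graph case, the later columns cancel two by two. The $\binom m2$ vertices $b_{2e}$ are thus pairwise inequivalent, and $\pi_\cC(2m+r+1)\ge\binom m2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cC$ contains all bipartite graphs. Then $\pi_\cC(k)=2^k$. Take a stable set $C$ of size $k$, and for each subset of $C$ of size at least two, add a vertex with that neighbourhood. Then $C$ is an identifying code, so $g_\cC(k)=2^k-1$.

Otherwise, Theorem~\ref{thm:quad} gives $\pi_\cC(k)\le k^{2+o(1)}$. By Theorem~\ref{thm:dep} and Proposition~\ref{prop:cross}, either $\pi_\cC(k)\le k^{1+o(1)}$ or $\pi_\cC(k)=\Omega(k^2)$. Lemma~\ref{lem:gpi} transfers these bounds to $g_\cC$.
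\end{proof}

\noindent\textbf{Remark.} We have not been able to remove the $o(1)$ term in case (ii). It is absent for line graphs, by Theorem~\ref{thm:line}, and for classes of bipartite graphs, by~\cite{GKW}. We conjecture that $\ID(G)=\Omega(\sqrt n)$ holds in every class that excludes a bipartite graph as a pivot-minor.

\end{document}
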